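\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\g{\gamma}
\def\G{\Gamma}
\def\l{\lambda}
\def\p{\partial}
\def\d{\delta}
\def\e{\varepsilon}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\la{\langle}
\def\ra{\rangle}
\def\supp{\mathrm{supp}\,}

\begin{document}

\title{\textbf{Infinitely many bound states\\ in a smoothly bent waveguide}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We count all bound states, including those embedded in the
continuum, of planar waveguides which are straight outside a bounded
region. We prove that a smoothly bent Dirichlet strip of constant width
can have infinitely many of them. Among the strips one cannot see
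through, we determine exactly which ones acquire this property after an
arbitrarily small smooth change of the curvature. They include all
sufficiently thin strips built over a given non-straight curve. In
contrast, a straight strip with finitely many Neumann windows always has
finitely many bound states.}
\end{quote}

\section{Introduction}

A local change in the geometry of a waveguide can bind a particle. The
two basic examples are a bend \cite{ES,GJ,DE} and a Neumann window in
the wall \cite{ESTV}. The spectrum they create below the continuum is
finite and well understood. For instance, Borisov and Exner \cite{BE}
found its asymptotics for two distant windows. They stressed that the
binding has no classical counterpart, since almost every trajectory
escapes. It is natural to ask how many states such a mechanism can bind
in total.

The answer depends on the eigenvalues embedded in the continuum, also
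called trapped modes. They are fragile: an eigenfunction with energy just
below the $m$-th transverse threshold has to be decoupled from $2(m-1)$
open channels. In planar guides they have been obtained from a reflection
symmetry \cite{ELV,DP}, from special shapes \cite{Wi}, or by tuning
finitely many parameters \cite{LR,Na,CDN,CP}. These constructions give
finitely many eigenvalues for any one guide. Infinite sequences are known
when a variable separates, as on manifolds of revolution \cite{CZ,Pa} or
in three-dimensional product geometries \cite{BCF}. In the opposite
direction, embedded eigenvalues are excluded in certain star-shaped
guides \cite{CD}. For a bent strip, the states attached to the higher
thresholds have been studied as resonances \cite{DES,Ne,DEM}; see also
\cite{Ed}. As far as we know, it has been open whether a connected,
locally perturbed planar waveguide can have infinitely many eigenvalues.

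We show that this happens already for a Dirichlet strip of constant width
whose curvature is smooth and compactly supported. No symmetry is needed,
and such strips come arbitrarily close to any sufficiently thin bent
strip. There is still no classical trapping. Along a billiard trajectory
the longitudinal momentum changes only by a bounded factor, so everything
except the transverse segments escapes. We also identify a
one-dimensional operator which governs the effect, and we prove that
windows, in particular those of \cite{BE}, never produce it.

Several ingredients are borrowed. Keeping an embedded eigenvalue alive by
tuning the boundary is Nazarov's idea of enforced stability \cite{Na}.
Preserving spectral data by transversality goes back to Arnold and Colin
de Verdi\`ere \cite{CdV}. Our quasimodes are of the classical
bouncing-ball type \cite{BB}, and our integral identities are of
Hadamard--Rellich type; see \cite{CD} for such multipliers in waveguides.
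The main new step is Proposition~\ref{key}. It says that the curvature
alone controls the leakage into all open channels at once, at a cost
which is only polynomial in their number.

The paper is organized as follows. Section~2 introduces the operators and
states three theorems, and Section~3 contains general identities and
estimates. In Section~4 we relate high energies to the one-dimensional
limiting operator. In Section~5 we show how to create one more eigenvalue
without losing the previous ones. The theorems are proved in
Sections~6--8.

\section{Formulation of the problem and the main results}

Let $d=2a>0$ and $\Pi:=\R\times(-a,a)$. Take a real $\g\in
C_0^\infty(\R)$ with $a\max|\g|<1$. Let $\G$ be a unit-speed planar curve
with tangent $\tau$ and normal $\nu$ such that $\nu'=\g\tau$. The strip
$\Omega(\g)$ is the image of $\Pi$ under $(s,t)\mapsto\G(s)+t\nu(s)$, and
its walls are $\G_\pm:=\G\pm a\nu$. Put $g:=1+t\g(s)$. Multiplication by
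$g^{1/2}$ transforms the Dirichlet Laplacian in $\Omega(\g)$ into the
operator
\begin{equation}\label{H}
H=-\p_t^2+P,\qquad P=-\p_s g^{-2}\p_s+V,\qquad
V=\frac{g_{ss}}{2g^3}-\frac{5g_s^2}{4g^4}-\frac{g_t^2}{4g^2}
\end{equation}
in $L^2(\Pi)$, cf.~\cite{ES,DE}. Its domain $\D$ consists of the
functions from $W_2^2(\Pi)$ which vanish on the walls, and its essential
spectrum is $[\pi^2/d^2,\infty)$. We take (\ref{H}) as the definition of
$H=H(\g)$, so self-intersections play no role. If the closed strip has
none and its ends are not parallel, the same is true of the nearby strips
constructed below.

We call $\Omega(\g)$ \emph{opaque} if no straight line separates its
walls, that is, has $\G_+$ in one of its closed half-planes and $\G_-$ in
the other. A separating line would meet every transverse segment. Hence
the strip is opaque if its ends are not parallel, and also if
$\g\not\equiv0$ and $d$ is small.

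The \emph{limiting operator} is the transverse average of $P$,
\begin{equation}\label{h}
h(\g):=\frac1d\int_{-a}^aP\,dt
=-\frac{d}{ds}\,\frac{1}{1-a^2\g^2}\,\frac{d}{ds}+U,\qquad
U:=\frac1d\int_{-a}^aV\,dt,
\end{equation}
acting in $L^2(\R)$. Let $\E(\g)$ be the set of those $\mu\le0$ for which
$h\psi=\mu\psi$ has a nontrivial bounded solution. This finite set
consists of the negative eigenvalues of $h$, together with zero if $h$
has a threshold resonance.

\begin{theorem}\label{th1}
Let $\Omega(\g)$ be opaque and $\E(\g)\ne\emptyset$. Then there is a
bounded interval with the following property. For any $N\in\mathbb N$ and
$\e>0$ one can find $\tilde\g\in C_0^\infty(\R)$ supported in this
interval, with $\|\tilde\g-\g\|_{C^N}<\e$, such that $H(\tilde\g)$ has
infinitely many eigenvalues. Among them is a sequence
\begin{equation}\label{asym}
\l_n=\frac{\pi^2m_n^2}{d^2}+\inf\sigma\big(h(\tilde\g)\big)+o(1),
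\qquad n\to\infty,
\end{equation}
where $m_1<m_2<\cdots$ are integers. The assumptions are satisfied for
every $\g\not\equiv0$ once $d$ is small enough.
\end{theorem}

\begin{theorem}\label{th2}
For any $\g$ and any sufficiently small $\e>0$, all but finitely many
eigenvalues of $H(\g)$ lie in the intervals
\[
\Big|\l-\frac{\pi^2m^2}{d^2}-\mu\Big|<\e,\qquad m\in\mathbb N,\quad
\mu\in\E(\g).
\]
For large $m$ each of these intervals contains at most one eigenvalue,
counted with multiplicity. If $\E(\g)=\emptyset$, then $H(\tilde\g)$ has
finitely many eigenvalues for every $\tilde\g$ which is supported in a
given bounded interval and is close enough to $\g$ in $C^2$.
\end{theorem}

\begin{theorem}\label{th3}
Consider the Laplacian in the straight strip $\Pi$ with Neumann condition
on finitely many bounded segments of one wall and Dirichlet condition on
the rest of the boundary. It has finitely many eigenvalues, the embedded
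ones included.
\end{theorem}

Thus an opaque strip is a limit of strips with infinitely many
eigenvalues \emph{if and only if} $h$ has a bound state or a threshold
resonance. Both possibilities, $\E=\emptyset$ and $\E\neq\emptyset$,
occur for every width; see the end of Section~4. We obtain no bound on
the growth of $m_n$, and we leave open whether Theorem~\ref{th1} holds
without opacity.

Let us explain the proof of Theorem~\ref{th1}. The ground state of $h$
generates, below each high threshold, a quasimode whose error decays
faster than any power of $m$. We remove this error by changing the
curvature. By duality, the only obstruction is a wave which exerts almost
the same pressure on the two walls at every $s$. However, a wave which
travels through an opaque strip has to push on the walls unevenly in
order to turn. So the obstructing wave hardly travels at all. It is then
described by $h$ and can be excluded. Iterating the construction yields
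the theorem.

By scaling it is enough to treat $d=\pi$, which we assume from now on.

\section{Preliminaries}

Solutions are taken real, and $\la\cdot,\cdot\ra$ is the pairing of
$L^2(\Pi)$. We write $\Pi_J:=J\times(-a,a)$ and
\[
\chi_j(t):=a^{-1/2}\sin j(t+a),\qquad
Q_jf:=\int_{-a}^af\chi_j\,dt,\qquad Q_m^\perp f:=f-\chi_mQ_mf .
\]
A quantity depending on a large parameter $m$ is \emph{moderate} if it is
$\mathcal O(m^K)$ for some $K$. It is \emph{negligible} if it is
$\mathcal O(m^{-K})$ for every $K$.

\begin{lemma}\label{fin}
The operators of Section~2 acting in $L^2(\Pi)$ have finitely many
eigenvalues, counted with multiplicity, in each bounded interval.
\end{lemma}
\begin{proof}
Let the perturbation be located in $\Pi_J$ with $J$ bounded. Outside $J$,
the coefficient $Q_j$ of an eigenfunction with eigenvalue $\l$ vanishes
if $j^2\le\l$ and is a decaying exponential otherwise. Let $f\ne0$ be a
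linear combination of eigenfunctions with eigenvalues in
$[(m-1)^2,m^2)$. The quadratic form of the operator minus $m^2$ is
negative on $f$. The contribution of $\Pi\setminus\Pi_J$ to it is
nonnegative, because only the modes $j\ge m$ occur there. Hence the
contribution of $\Pi_J$ is negative. Since $W_2^1(\Pi_J)$ is compactly
embedded in $L^2(\Pi_J)$, this bounds the dimension of the space of such
$f$.
\end{proof}

It is convenient not to insist on the arc-length parameter. A
\emph{profile} is a function $g=p(s)+tq(s)$, positive on $\overline\Pi$,
with $p-1,\,q\in C_0^\infty(\R)$. It describes the strip whose axis
satisfies
\[
\G'=p\tau,\qquad \nu'=q\tau,\qquad \tau'=-q\nu,
\]
with $\G(0)$ and $\tau(0)$ fixed. Formula (\ref{H}) and the averaging in
(\ref{h}) define operators $H_g$, $P_g$ and $h_g$. Passing to the arc
length makes $H_g$ and $h_g$ unitarily equivalent to the operators of
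Section~2 with curvature $q/p$. For a compactly supported variation
$M=M_0(s)+tM_1(s)$ we put
\begin{equation}\label{Pdot}
\dot P_M:=\frac{d}{d\e}P_{g+\e M}\Big|_{\e=0}
=2\p_s\,Mg^{-3}\,\p_s+\dot V_M .
\end{equation}
Here $\dot V_M$ is a compactly supported function. Note that $\dot P_M$
contains no $t$-derivatives.

Next we consider variations which come from displacing the axis. Given
$\beta,w\in C_0^\infty(\R)$, set
\begin{gather*}
\zeta:=\beta-\frac{tw'}{pg},\qquad
Z:=\zeta\p_s+w\p_t+\tfrac12\zeta_s,\qquad
M[\beta,w]:=\Big(\beta g-\frac{tw'}{p}\Big)_s+qw,\\
\B(f,\phi)(s):=(f_t\phi_t)(s,a)-(f_t\phi_t)(s,-a).
\end{gather*}

\begin{lemma}\label{had}
Let $M=M[\beta,w]$ and $L=H_g-\l$ with $\l\in\R$. If $f$ and $\phi$
belong locally to $\D$, then
\begin{equation}\label{id}
\la\dot P_Mf,\phi\ra=-\int_\R w\,\B(f,\phi)\,ds
-\la Lf,Z\phi\ra-\la Zf,L\phi\ra .
\end{equation}
For $f,\phi\in\D$ this remains true if $\beta$ is only constant near
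$\pm\infty$.
\end{lemma}
\begin{proof}
The expression $H_g$ is the Laplacian of the metric $g^2ds^2+dt^2$ acting
on half-densities. The operator $Z$ is the Lie derivative of
half-densities along the field $\zeta\p_s+w\p_t$. We have
$g^2\zeta_t+w'=0$ and $(g\zeta)_s+qw=M$. Therefore the Lie derivative of
the metric is $2gM\,ds^2$, which is also its variation under $g\mapsto
g+\e M$. Invariance of the Laplacian under diffeomorphisms gives $\dot
P_M=ZL-LZ$ as differential expressions.

For smooth compactly supported $f,\phi$ vanishing on the walls we have
$\la ZLf,\phi\ra=-\la Lf,Z\phi\ra$. Since $Zf=wf_t$ on the walls, we also
have $\la LZf,\phi\ra=\la Zf,L\phi\ra+\int w\B(f,\phi)\,ds$. This proves
(\ref{id}) for such functions, and the general case follows by density.
\end{proof}

We say that $g$ is \emph{opaque over} an open interval $I\ni0$ if no line
separates $\G_+(I)$ from $\G_-(I)$. Separating lines meet the transverse
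segment at $s=0$, so any sequence of them has a convergent subsequence.
Consequently an opaque strip is opaque over some bounded $I$, and this
property survives uniformly small changes of $p$ and $q$. Opacity will be
used only through the next lemma.

\begin{lemma}\label{mult}
Let $g$ be opaque over $I$, and let $J$ be a bounded interval with
$\overline J\subset I$. There are $\beta,w\in C_0^\infty(I)$ such that
$M[\beta,w]\ge0$ in $\Pi$ and $M[\beta,w]>0$ in $\overline{\Pi_J}$.
\end{lemma}
\begin{proof}
As $b_\pm$ run through the nonnegative functions in $C_0^\infty(I)$, the
vectors
\begin{equation}\label{cone}
\Big(\int(b_--b_+)\,ds,\ \int(b_-\G_+-b_+\G_-)\,ds\Big)
\end{equation}
form a convex cone in $\R\times\R^2$. If it were not the whole space, it
would lie in a half-space. Then some nonzero affine function would be
nonnegative on $\G_+(I)$ and nonpositive on $\G_-(I)$, contrary to
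opacity. So we may start with $b_\pm$ positive on $\overline J$ and add
nonnegative functions to make (\ref{cone}) vanish.

Put $M=(a+t)b_++(a-t)b_-=M_0+tM_1$. The vanishing of (\ref{cone}) means
that
\[
\int M_1\,ds=0,\qquad \int(M_0\nu-M_1\G)\,ds=0 .
\]
By the first relation, $\Theta(s):=-\int_{-\infty}^sM_1$ belongs to
$C_0^\infty(I)$. The second one reads $\int(M_0\nu-\Theta p\tau)\,ds=0$
after integration by parts. Rotating it by a right angle, we see that
$D(s):=\int_{-\infty}^s(M_0\tau+\Theta p\nu)$ is compactly supported in
$I$ as well. Define $\beta$ and $w$ by $D=\beta p\tau+w\nu$.
Differentiation gives $(\beta p)'+qw=M_0$ and $w'/p-\beta q=\Theta$.
Hence $M=M[\beta,w]$.
\end{proof}

Fix $\d>0$ and put $\rho(s):=\cosh\d s$. We use the weighted spaces
$L^2_\pm:=\rho^{\mp1}L^2(\Pi)$ and $\D_\pm:=\rho^{\mp1}\D$, and write
$\|f\|_\pm:=\|\rho^{\pm1}f\|_{L^2}$, also for functions of $s$ alone. The
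space $L^2_-$ is dual to $L^2_+$. The energies will lie in the intervals
\[
\Lambda_m:=\big((m-1)^2+1,\ m^2-2\d^2\big).
\]

\begin{lemma}\label{ends}
Let $g=1$ outside a compact subinterval $J_0$ of a bounded open interval
$J$. Let $\l\in\Lambda_m$, $\phi\in\D_-$ and $r=(H_g-\l)\phi$. Then
\[
\|Q_j\phi\|_-\le C\big(\|Q_j\phi\|_{L^2(J)}+\|Q_jr\|_-\big)
\]
with $C$ independent of $j,m,\l$. On each component of $\R\setminus J_0$,
the function $Q_m\phi$ differs from a multiple of
$e^{-\sqrt{m^2-\l}\,|s|}$ by a function of weighted norm at most
$C\|r\|_-$.
\end{lemma}
\begin{proof}
On the right component $(s_0,\infty)$ the function $y=Q_j\phi$ solves
$-y''+(j^2-\l)y=Q_jr$. If $j<m$, then $j^2-\l=-\xi^2$ with $\xi\ge1$, and
we take the particular solution given by the Volterra kernel
$-\xi^{-1}\sin\xi(s-s')$. If $j\ge m$, then $j^2-\l=\kappa^2$ with
$\kappa\ge\sqrt2\,\d$, and we use the kernel
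$(2\kappa)^{-1}e^{-\kappa|s-s'|}$. By Young's inequality the weighted
norm of this solution is at most $C\|Q_jr\|_-$.

The rest of $y$ equals $c\cos(\xi s+\theta)$ or $ce^{-\kappa s}$, because
the weight excludes $e^{\kappa s}$. In both cases its weighted norm is
bounded, uniformly in $\xi$ and $\kappa$, by its $L^2$-norm over
$J\cap(s_0,\infty)$. The left component is treated in the same way.
\end{proof}

\begin{lemma}\label{reg}
Let $\l\in\Lambda_m$, let $L=H_g-\l:\D_+\to L^2_+$, and let
$L^*:L^2_-\to\D_+^*$ be its adjoint. For each $\phi\in L^2_-$ there is
$\tilde\phi\in\D_-$ such that
\[
\|\tilde\phi\|_{\D_-}\le Cm^2\|\phi\|_-,\qquad
\|\phi-\tilde\phi\|_-+m^{-2}\|(H_g-\l)\tilde\phi\|_-\le C\|L^*\phi\|,
\]
with $C$ independent of $m$ and $\l$. The operator $L^*$ has closed
range, and its kernel $\mathcal N(\l)$ is a finite-dimensional subspace
of $\D_-$.
\end{lemma}
\begin{proof}
Conjugation by $\rho^{\pm1}$ changes $H_g$ by a first-order operator with
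bounded coefficients. Hence $H_g+c:\D_\pm\to L^2_\pm$ is invertible for a
large fixed $c$. Put $\tilde\phi:=(\l+c)(H_g+c)^{-1}\phi$. Then
\[
\la\phi-\tilde\phi,y\ra=\la\phi,L(H_g+c)^{-1}y\ra\quad(y\in L^2_+),
\qquad (H_g-\l)\tilde\phi=(\l+c)(\phi-\tilde\phi),
\]
which gives the estimates. Together with Lemma~\ref{ends} they imply, for
fixed $\l$, that $\|\phi\|_-\le
C(\|L^*\phi\|+\|\tilde\phi\|_{L^2(\Pi_J)})$. The map
$\phi\mapsto\tilde\phi|_{\Pi_J}$ is compact, so the last claim follows.
\end{proof}

\section{Analysis of the limiting operator}

We first show that the ground state of $h_g$ produces very accurate
quasimodes.

\begin{lemma}\label{quasi}
Let $\mu_0:=\inf\sigma(h_g)<-2\d^2$, and let $\psi_0>0$ be the ground
state of $h_g$. There are $z_m\in\R$ and $u_m\in\D_+$ with the following
properties as $m\to\infty$.
\begin{enumerate}
\item[(i)] $z_m=m^2+\mu_0+\mathcal O(m^{-2})$,
$\|u_m\|_{\D_+}=\mathcal O(m^2)$, and $\|(H_g-z_m)u_m\|_+$ is negligible.
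\item[(ii)] $\|\p_s^l(u_m-\psi_0\sin m(t+a))\|_+\to0$ for $l=0,1,2$.
\item[(iii)] In the $C^1$-norm over any bounded interval,
\[
\p_tu_m(\cdot,-a)=m\psi_0+\mathcal O(m^{-1}),\qquad
\p_tu_m(\cdot,a)=(-1)^mm\psi_0+\mathcal O(m^{-1}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\e=(2im)^{-1}$. We look for $u_m=\mathrm{Im}\,(e^{im(t+a)}F)$ and
$z_m=m^2+\mu$, where
\[
F=\sum_{j\ge0}\e^jF_j(s,t),\qquad \mu=\sum_{j\ge0}\e^j\mu_j,\qquad
F_0=\psi_0 .
\]
Here $F_j$ and $\mu_j$ are real, and $\mu_j=0$ for odd $j$. The Dirichlet
condition holds if the $F_j$ with odd $j$ vanish on both walls. The
equation becomes $F_t=\e(P_g-\p_t^2-\mu)F$, that is,
\begin{equation}\label{rec}
\p_tF_{j+1}=(P_g-\p_t^2)F_j-\sum_{l=0}^j\mu_lF_{j-l}.
\end{equation}

For even $j$, a solution $F_{j+1}$ vanishing on both walls exists exactly
when the $t$-average of the right-hand side is zero. For $j=0$ this is
the equation $h_g\psi_0=\mu_0\psi_0$. For even $j\ge2$ the previous
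equation determines $F_j$ up to an additive function $\psi_j(s)$, and the
condition reads
\[
(h_g-\mu_0)\psi_j=\mu_j\psi_0+R_j
\]
with a known $R_j$. We choose $\mu_j$ so that the right-hand side is
orthogonal to $\psi_0$, and solve for $\psi_j\in L^2(\R)$. Since
$h_g=-\p_s^2$ near infinity and $\mu_0<-2\d^2$, it follows by induction
that all derivatives of each $F_j$ are $\mathcal O(e^{-\sqrt2\d|s|})$.

Truncating both series at order $K$ leaves an error $\mathcal O(m^{-K})$.
If $K=K(m)$ tends to infinity slowly enough, we obtain (i) and (ii). On
the walls we have $F=\psi_0+\mathcal O(m^{-2})$ and
$\mathrm{Im}\,F_t=\mathcal O(m^{-1})$, which gives (iii).
\end{proof}

Conversely, high-energy solutions with bounded longitudinal energy are
described by $h_g$.

\begin{lemma}\label{comp}
Let $J$ be a bounded open interval. Along a sequence $m\to\infty$, let
$\l=m^2+\mu$ with $|\mu|\le m$, and let $\phi$ belong locally to $\D$.
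Suppose that, in $L^2(\Pi_J)$, the functions $\phi$ and $\phi_s$ are
bounded and $(H_g-\l)\phi\to0$. Then $Q_m^\perp\phi\to0$ in $L^2(\Pi_J)$,
and along a subsequence $Q_m\phi\to\psi$ in $L^2(J)$. If $\psi\ne0$, then
$\mu$ has a finite limit $\mu_*$ along this subsequence, and
$h_g\psi=\mu_*\psi$ in $J$.
\end{lemma}
\begin{proof}
Put $r=(H_g-\l)\phi$. We have $(j^2-\l)Q_j\phi=Q_j(r-P_g\phi)$, and the
sum of the squared $W_2^{-1}(J)$-norms of the right-hand sides is
bounded. Since $|j^2-\l|\ge m-1$ for $j\ne m$, we get
\[
\sum_{j\ne m}\|Q_j\phi\|^2_{W_2^{-1}(J)}\to0,\qquad
\sum_j\|Q_j\phi\|^2_{W_2^1(J)}\le C .
\]
The first claim now follows from the inequality
$\|y\|^2_{L^2}\le\e\|y\|^2_{W_2^1}+C_\e\|y\|^2_{W_2^{-1}}$. The second
follows from the compact embedding $W_2^1(J)\subset L^2(J)$.

For $\eta\in C_0^\infty(J)$, testing the equation with $\eta\chi_m$ gives
\[
\mu\int\eta\,Q_m\phi\,ds=\la\phi,\chi_mP_g\eta\ra+o(1)
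=\int Q_m\phi\Big(\int_{-a}^a\chi_m^2P_g\eta\,dt\Big)ds+o(1).
\]
By the Riemann--Lebesgue lemma the right-hand side tends to
$\int\psi\,h_g\eta\,ds$. This implies the last claim.
\end{proof}

It remains to discuss the set $\E(\g)$. Integration by parts yields
\begin{equation}\label{intU}
\int_\R U\,ds=\frac1{4d}\int_\Pi\Big(\frac{t^2\g'^2}{g^4}
-\frac{\g^2}{g^2}\Big)\,ds\,dt,\qquad g=1+t\g .
\end{equation}
For $\g=\e\eta$ the right-hand side is $\e^2S(\eta)+\mathcal O(\e^3)$,
where
\[
S(\eta):=\frac14\int_\R\Big(\frac{a^2}{3}\eta'^2-\eta^2\Big)\,ds .
\]
The functional $S$ is negative on wide bumps and positive on narrow ones.

\begin{lemma}\label{crit}
(i) If $\int U\,ds<0$, then $h(\g)$ has a negative eigenvalue.

\noindent(ii) Let $0\in\E(\g)$, and let $\eta\in C_0^\infty(\R)$ be
supported to the right of $\supp\g$, with $S(\eta)<0$. Then
$h(\g+\e\eta)$ has a negative eigenvalue for all small $\e>0$.

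\noindent(iii) Among curvatures supported in a fixed bounded interval,
the condition $\E(\g)=\emptyset$ is open in $C^2$.
\end{lemma}
\begin{proof}
Suppose that a smooth $\psi$ is constant near $\pm\infty$ and satisfies
$\int\psi\,h\psi\,ds<0$. Cutting it off slowly and far away, we obtain a
trial function with negative energy. For (i) take $\psi=1$. For (ii) take
the resonance function. It equals a constant $c\ne0$ on $\supp\eta$, so
the integral is $c^2\e^2S(\eta)+\mathcal O(\e^3)$.

For (iii), let $\psi$ solve $h\psi=0$ with $\psi=1$ near $-\infty$. By
Sturm's oscillation theorem, $\E(\g)=\emptyset$ exactly when $\psi$ is
positive and has positive slope near $+\infty$. This is an open
condition.
\end{proof}

The last criterion also gives opaque strips with $\E=\emptyset$. Take
$\g=\e\eta$ with $\int\eta\,ds\ne0$ and $S(\eta)>0$, so that the ends are
not parallel for small $\e$. The part of $V$ linear in $\e$ is odd in
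$t$, whence $U=\mathcal O(\e^2)$ and $\psi=1+\mathcal O(\e^2)$ on bounded
intervals. The final slope of $\psi$ is $\int
U\psi\,ds=\e^2S(\eta)+\mathcal O(\e^3)>0$.

\section{Analysis of the perturbed operator}

In this section $\d>0$ and a bounded open interval $I\ni0$ are fixed. We
call a profile $g$ \emph{admissible} if $p-1,\,q\in C_0^\infty(I)$, $g$
is opaque over $I$, and $\inf\sigma(h_g)<-2\d^2$. The last two conditions
are open in $C^2$. Let $\M$ be the space of variations $M_0+tM_1$ with
$M_0,M_1\in C_0^\infty(I)$. Let $\M^N$ be its completion in the
$W_2^N$-norm, where $N\ge3$.

Consider eigenpairs $(\l_i,f_i)$, $i=1,\dots,n$, of $H_g$, with $0\ne
f_i\in\D_+$ and $\l_i\in\bigcup_m\Lambda_m$. We call this family
\emph{transversal} if the only functions $\phi_i\in\mathcal N(\l_i)$
satisfying
\begin{equation}\label{trans}
\la f_i,\phi_i\ra=0\quad(i=1,\dots,n),\qquad
\sum_{i=1}^n\la\dot P_Mf_i,\phi_i\ra=0\quad(M\in\M)
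\end{equation}
are $\phi_1=\dots=\phi_n=0$. The empty family is transversal.

Fix an admissible $g$ and a transversal family. To add one more
eigenpair, we look for a zero of the map
\[
\F\big(M,(\l_i',f_i')_{i=1}^{n+1}\big):=
\big((H_{g+M}-\l_i')f_i'\big)_{i=1}^{n+1}.
\]
It acts from the Hilbert space $\M^N\times(\R\times\D_+)^{n+1}$ to
$(L^2_+)^{n+1}$ and is smooth for small $M$. By Lemma~\ref{quasi}, its
value at the point
\[
x_m:=\big(0,(\l_1,f_1),\dots,(\l_n,f_n),(z_m,u_m)\big)
\]
is negligible. Its first two derivatives are $\mathcal O(m^2)$ in a ball
of fixed radius around $x_m$. Note also that $z_m\in\Lambda_m$ for large
$m$.

\begin{prop}\label{key}
There is $K$ such that, for all large $m$,
\[
\|\F'(x_m)^*\Phi\|\ge m^{-K}\|\Phi\|,\qquad\Phi\in(L^2_-)^{n+1}.
\]
\end{prop}
\begin{proof}
Assume the contrary. Then along a sequence $m\to\infty$ there are unit
vectors $\Phi=(\phi_1,\dots,\phi_n,\phi)$ for which $\F'(x_m)^*\Phi$ is
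negligible.

\emph{Step 1: regularization.} Negligible changes of $\Phi$ preserve this
property and keep $\|\Phi\|\to1$. By Lemma~\ref{reg} we may therefore
assume that
\[
\phi_i\in\mathcal N(\l_i),\qquad \|\phi\|_{\D_-}=\mathcal O(m^2),\qquad
r:=(H_g-z_m)\phi\ \text{ is negligible in }L^2_- .
\]
By interpolation, $\|\phi\|_{W_2^1}=\mathcal O(m)$ on bounded parts of
$\Pi$. The remaining components of $\F'(x_m)^*\Phi$ tell us that $\la
f_i,\phi_i\ra$ and $\la u_m,\phi\ra$ are negligible, and that
\begin{equation}\label{obs}
\Big|\sum_{i=1}^n\la\dot P_Mf_i,\phi_i\ra+\la\dot P_Mu_m,\phi\ra\Big|
\le\omega_m\|M\|_{W_2^N},\qquad M\in\M,
\end{equation}
with a negligible $\omega_m$.

Put $A_\pm:=\p_tu_m(\cdot,\pm a)$ and $B_\pm:=\phi_t(\cdot,\pm a)$. We
claim that
\begin{equation}\label{trace}
\|B_\pm\|_{L^2(I)}=\mathcal O(m).
\end{equation}
Take $0\le\eta\in C_0^\infty(\R)$ equal to one on $I$, multiply the
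equation $(H_g-z_m)\phi=r$ by $\eta t\phi_t$, and integrate by parts.
Since $\phi=\phi_s=0$ on the walls, the only boundary term is $-\frac
a2\int\eta(B_+^2+B_-^2)\,ds$. The other terms are bounded by a multiple
of $\|\phi\|_{W_2^1}^2+m^2\|\phi\|_{L^2}^2+\|r\|_{L^2}^2$, with norms
taken over $\Pi_{\supp\eta}$. This is $\mathcal O(m^2)$, which proves
(\ref{trace}).

\emph{Step 2: a relation between the two walls.} Apply (\ref{obs}) to
$M=M[0,w]$ with $w\in C_0^\infty(I)$, and use (\ref{id}). The volume
terms in (\ref{id}) are bounded by negligible multiples of $\|w\|_{C^2}$.
Hence
\[
T:=\B(u_m,\phi)+\sum_{i=1}^n\B(f_i,\phi_i)
\]
is negligible in $W_2^{-N-2}(I)$. By the trace theorem $T$ is moderate in
$W_2^{1/2}(I)$. Interpolation shows that it is negligible in $L^2(I')$
for every compact $I'\subset I$. The $\phi_i$ are bounded elements of
fixed finite-dimensional spaces, so we conclude that
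\begin{equation}\label{bal}
b:=\B(u_m,\phi)=A_+B_+-A_-B_-\quad\text{is bounded in }L^2(I').
\end{equation}

\emph{Step 3: the longitudinal energy is bounded.} By
Lemma~\ref{quasi}(iii) and the positivity of $\psi_0$, on $I'$ we have
$|A_\pm|\asymp m$ and $A_-^2/A_+^2=1+\mathcal O(m^{-2})$. Expressing
$B_+$ from (\ref{bal}), we find
\[
\B(\phi,\phi)=B_+^2-B_-^2=\Big(\frac{A_-^2}{A_+^2}-1\Big)B_-^2
+\frac{2A_-B_-b}{A_+^2}+\frac{b^2}{A_+^2}.
\]
By (\ref{trace}) and (\ref{bal}), each of the three terms is bounded in
$L^1(I')$.

Choose an open interval $J$ which contains the supports of $p-1$ and $q$
and satisfies $\overline J\subset I$. Let $M=M[\beta,w]$ be given by
Lemma~\ref{mult}, and take $I'\supset\supp w$. Formulae (\ref{Pdot}) and
(\ref{id}) with $f=\phi$ give
\[
2\int_\Pi Mg^{-3}\phi_s^2\,ds\,dt=\la\dot V_M\phi,\phi\ra
+\int w\,\B(\phi,\phi)\,ds+2\la r,Z\phi\ra=\mathcal O(1).
\]
Since $M\ge0$ everywhere and $M>0$ in $\overline{\Pi_J}$, the function
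$\phi_s$ is bounded in $L^2(\Pi_J)$.

\emph{Step 4: passage to the limit.} Now Lemma~\ref{comp} applies. Along
a subsequence, $Q_m^\perp\phi\to0$ in $L^2(\Pi_J)$ and $Q_m\phi\to\psi$
in $L^2(J)$, where $h_g\psi=\mu_0\psi$ in $J$. By Lemma~\ref{ends} both
limits hold in the weighted norm on the whole line, with $\psi$ continued
by multiples of $e^{-\sqrt{-\mu_0}|s|}$. The equation for $\psi$ holds in
$J$ and on the two straight ends, which overlap with $J$. Hence
$\psi=c\psi_0$.

By Lemma~\ref{quasi}(ii) we have $\la u_m,\phi\ra\to c\sqrt
a\,\|\psi_0\|_{L^2}^2$. This pairing is negligible, so $c=0$ and
$\|\phi\|_-\to0$. For each fixed $M\in\M$ the function $\dot P_Mu_m$ is
bounded in $L^2_+$, because $\dot P_M$ contains no $t$-derivatives. Thus
$\la\dot P_Mu_m,\phi\ra\to0$.

If $n=0$, we have already contradicted $\|\Phi\|\to1$. Otherwise a
subsequence of $(\phi_1,\dots,\phi_n)$ converges to a unit vector. By
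(\ref{obs}) this vector satisfies (\ref{trans}), which contradicts
transversality.
\end{proof}

\begin{prop}\label{step}
Let $g$ be admissible, and let $(\l_i,f_i)_{i\le n}$ be a transversal
family for $H_g$. Let $N\ge3$ and $\e>0$. For every sufficiently large
$m$ there are an admissible profile $\tilde g$ and a transversal family
$(\tilde\l_i,\tilde f_i)_{i\le n+1}$ for $H_{\tilde g}$ such that
\begin{gather*}
\|\tilde g-g\|_{W_2^N}<\e,\qquad
|\tilde\l_{n+1}-m^2-\inf\sigma(h_g)|<\e,\\
|\tilde\l_i-\l_i|+\|\tilde f_i-f_i\|_{\D_+}<\e,\qquad i\le n .
\end{gather*}
\end{prop}
\begin{proof}
The partial derivative of $\F$ in $M$ at $x_m$ is a compact operator on
$\M^N$, since it is bounded with respect to the $C^2$-norm. As $\M$ is
dense in $\M^N$, there is a finite-dimensional space $\M_m\subset\M$ such
that this derivative has norm at most $m^{-K}/2$ on $\M_m^\perp$.
Restrict $\F$ to $M\in\M_m$. By Proposition~\ref{key}, the derivative of
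the restricted map at $x_m$ has a linear right inverse $R$ with
$\|R\|\le2m^K$.

Consider the map $G(y):=y-\F(x_m+Ry)$ on the ball
$\|y\|\le2\|\F(x_m)\|$. The radius is negligible, so for large $m$
\[
\|G'(y)\|=\big\|\big(\F'(x_m)-\F'(x_m+Ry)\big)R\big\|
\le Cm^2\|R\|^2\|y\|\le\tfrac12 .
\]
Hence $G$ is a contraction of this ball into itself. Its fixed point
gives a zero $x=x_m+Ry$ of $\F$ at a negligible distance from $x_m$.

The first component $M$ of $x$ belongs to $\M$, so $\tilde g:=g+M$ is
admissible for large $m$. The other components are eigenpairs of
$H_{\tilde g}$ with nonzero eigenfunctions and with eigenvalues in
$\bigcup_l\Lambda_l$, and they satisfy the stated bounds. Finally,
$\F'(x)R=1-G'(y)$ is invertible, so $\F'(x)$ is onto. A solution of
(\ref{trans}) for the new family annihilates the range of $\F'(x)$ and
therefore vanishes.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

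Suppose first that $h(\g)$ has a negative eigenvalue. Choose a bounded
open interval $I$ which contains $0$ and $\supp\g$ and over which the
strip is opaque. Choose $\d>0$ so that $\inf\sigma(h(\g))<-2\d^2$. Then
$g_0:=1+t\g$ is admissible.

Start from $g_0$ and the empty family, and apply Proposition~\ref{step}
repeatedly. At the $n$-th step use the Sobolev index $N+n+3$, an integer
$m_n>m_{n-1}$ and a tolerance $\e_n$. This produces profiles $g_n$ and
transversal families $(\l_i^{(n)},f_i^{(n)})_{i\le n}$. Given a small
$\e_0>0$, we require that
\[
\e_n\le2^{-n}\e_0,\qquad
\e_n\le2^{-n}\|f_i^{(i)}\|_{\D_+}\quad\text{for all }i<n .
\]

The profiles $g_n$ converge with all derivatives to a profile
$g_\infty=p+tq$. It equals one outside $\overline I$ and differs from
$g_0$ by $\mathcal O(\e_0)$ in $C^{N+1}$. For each $i$, the pairs
$(\l_i^{(n)},f_i^{(n)})$ converge in $\R\times\D_+$ to a pair
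$(\l_i,f_i)$, and $\|f_i\|_{\D_+}\ge\frac12\|f_i^{(i)}\|_{\D_+}>0$. Since
$H_{g_n}\to H_{g_\infty}$ as operators from $\D_+$ to $L^2_+$, we have
$H_{g_\infty}f_i=\l_if_i$. Moreover,
\[
\big|\l_i-m_i^2-\inf\sigma(h_{g_{i-1}})\big|\le2^{1-i}\e_0,\qquad
\inf\sigma(h_{g_{i-1}})\to\inf\sigma(h_{g_\infty}).
\]
This gives (\ref{asym}). Let $\tilde\g$ be the curvature $q/p$ expressed
in the arc length $\int_0^sp$. For small $\e_0$ it is supported in the
unit neighbourhood of $I$ and satisfies $\|\tilde\g-\g\|_{C^N}<\e$.

If $h(\g)$ has no negative eigenvalue, then $\E(\g)=\{0\}$. Fix $\eta$ as
in Lemma~\ref{crit}(ii), and enlarge $I$ so that it contains $\supp\eta$.
For small $\e'>0$ the strip with curvature $\g+\e'\eta$ is opaque over
$I$, and its limiting operator has a negative eigenvalue. It remains to
apply the previous argument to this strip.

Finally, let $\g\not\equiv0$ be fixed and let the width tend to zero. The
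strip becomes opaque, and the right-hand side of (\ref{intU}) tends to
$-\frac14\int\g^2\,ds<0$. By Lemma~\ref{crit}(i) both assumptions of the
theorem hold for small $d$. \qed

\section{Proof of Theorem~\ref{th2}}

Let $g=1+t\g$, and let $J\supset\supp\g$ be a bounded open interval. Put
$\beta(s):=\sinh Ks$ on $\overline J$, where $K\min g>\max|g_s|$. Extend
$\beta$ to a smooth nondecreasing function which is constant near
$\pm\infty$. Then $M:=M[\beta,0]=(\beta g)_s$ is compactly supported,
nonnegative, and positive in $\overline{\Pi_J}$.

Take any sequence of eigenvalues $\l\to\infty$, and write $\l=m^2+\mu$
with $|\mu|\le m$. Normalize the eigenfunctions by
$\|f\|_{L^2(\Pi_J)}=1$. Outside $\supp\g$ each $Q_jf$ is zero or a
decaying exponential. Therefore $f$ is bounded in $L^2$ on every fixed
bounded part of $\Pi$. By (\ref{id}) we have $\la\dot P_Mf,f\ra=0$, so
(\ref{Pdot}) shows that $f_s$ is bounded in $L^2(\Pi_J)$.

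By Lemma~\ref{comp}, along a subsequence, $Q_m^\perp f\to0$ and
$Q_mf\to\psi$ on $J$, with $\|\psi\|_{L^2(J)}=1$. Moreover $\mu\to\mu_*$
and $h\psi=\mu_*\psi$ in $J$. A nontrivial solution of this equation
cannot vanish near an endpoint of $J$. Hence $\mu<0$ for large $m$, and
$Q_mf$ is a nonzero multiple of $e^{-\sqrt{-\mu}|s|}$ in each end. Thus
$\psi$ extends to a bounded solution on $\R$, which means that
$\mu_*\in\E(\g)$. Together with Lemma~\ref{fin}, this proves the first
claim.

Suppose that the second claim fails. Then, along a sequence $m\to\infty$,
there are two orthogonal eigenfunctions $f$ and $\tilde f$ with the same
$m$ and the same limit $\mu_*$. The bounded solution is unique up to a
factor, so we can choose signs in such a way that both have the same
limit $\psi$. The integral of $f\tilde f$ over $\Pi_J$ then tends to one.
Outside $J$, the modes $j<m$ are absent and the $m$-th mode contributes a
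positive amount. The modes $j>m$ contribute $o(1)$, because they decay
uniformly fast and tend to zero on $J$. This contradicts orthogonality.

The last claim follows from the first one, Lemma~\ref{fin} and
Lemma~\ref{crit}(iii). \qed

\section{Proof of Theorem~\ref{th3}}

Put $y:=t+a\in(0,\pi)$. Let the windows lie in $(-b,b)\times\{0\}$, and
call their endpoints \emph{edges}. Assume that there are infinitely many
eigenvalues. By Lemma~\ref{fin} there are eigenfunctions $v$ with
eigenvalues $k^2\to\infty$, and in this section the words moderate and
negligible refer to $k$. Normalize $v$ in $L^2$ over
$\Pi':=\{|s|<b+1\}$. Its transverse modes decay for $|s|>b$, so the usual
cut-off estimate gives $\|v\|_{W_2^1(\Pi')}\le Ck$. The trace
$G:=v(\cdot,0)$ is supported in $[-b,b]$, and $\|G\|_{L^1}\le Ck$.

The idea is that an edge would diffract waves along the axis, which a
bound state cannot do. Step~2 below is a quantitative form of the
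argument behind the microlocal Holmgren theorem.

\emph{Step 1: the transform $\hat G$ is small near $k$.} The function
$v_j:=\int_0^\pi v\sin jy\,dy$ satisfies $v_j''+(k^2-j^2)v_j=-jG$. Since
$v_j\in L^2$, the entire function $\hat G(\xi)=\int Ge^{-i\xi s}ds$
vanishes at $\xi_j=\sqrt{k^2-j^2}$ for $1\le j<k$. For $j\le\vartheta k$,
where $0<\vartheta<1$, these zeros lie within $\vartheta^2k$ of $k$.
Divide $\hat G$ by the corresponding linear factors and apply the maximum
principle in the disc $|\xi-k|\le5\vartheta^2k$. We obtain
\[
|\hat G(\xi)|\le Ck\,2^{-\vartheta k}e^{5b\vartheta^2k},\qquad
|\xi-k|\le\vartheta^2k .
\]
We fix $\vartheta$ so small that this bound decays exponentially.

\emph{Step 2: $v$ is negligible near each edge.} After a shift and a
reflection, the edge is the origin and the window lies to its right. Take
$r_0\in(0,1)$ smaller than the distance to the other edges. Let $\eta\in
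C_0^\infty(-r_0,r_0)$ equal one near zero, and set
\[
\Psi(z):=k\int_0^\infty\eta(s)G(s)e^{-zks}\,ds .
\]
This function is holomorphic and uniformly moderate for
$\mathrm{Re}\,z\ge0$. Its values on the imaginary axis are given by the
convolution of $\hat G$ with the rapidly decaying $\hat\eta$. By Step~1
it is negligible on a fixed segment of that axis around $z=i$. By the
two-constants theorem, $\Psi$ is negligible on $[1,2]$.

In polar coordinates, for $r<r_0$,
\[
v=\sum_{n\ge0}c_nJ_{n+1/2}(kr)\cos\big((n+\tfrac12)\theta\big),\qquad
c_n^2\int_0^{r_0}J_{n+1/2}(kr)^2\,r\,dr\le C .
\]
For $n\le k^{1/3}$, the large-argument asymptotics of the Bessel
functions hold uniformly on $r_0/2<r<r_0$ and give $|c_n|\le C\sqrt k$.
For $n>k^{1/3}$ and $R\le3k^{1/8}$, the value $J_{n+1/2}(R)$ lies between
the first term of its power series and one half of that term. Using the
integral over $2k^{1/8}<kr<3k^{1/8}$, we get $|c_nJ_{n+1/2}(R)|\le
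Ck\,2^{-n}$ for $R\le k^{1/8}$. So the terms with $n>k^{1/3}$ have a
negligible sum in the region $kr\le k^{1/8}$.

For $z\in[1,2]$, the region $ks>k^{1/8}$ contributes a negligible amount
to the Laplace transforms of $\eta G$ and of the truncated series. The
formula for the Laplace transform of a Bessel function therefore yields,
up to a negligible error,
\[
\Psi(z)=\frac{\varsigma^{1/2}}{\sqrt{1+z^2}}
\sum_{n\le k^{1/3}}c_n\varsigma^n,\qquad \varsigma:=\sqrt{1+z^2}-z .
\]
The polynomial $\sum c_n\varsigma^n$ is moderate in the unit disc and
negligible on the segment $[\sqrt5-2,\sqrt2-1]$. By the two-constants
theorem it is negligible on the circle $|\varsigma|=1/2$. Cauchy's
estimates give $|c_n|\le2^n\omega_k$ for $n\le k^{1/3}$, with a
negligible $\omega_k$. Since $\sum_n2^n|J_{n+1/2}(R)|$ is bounded for
$R\le3$, the function $v$ is uniformly negligible for $r\le3/k$. By the
cut-off estimate it is negligible in $W_2^1(\{r<2/k\})$.

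\emph{Step 3: conclusion.} Choose a smooth function $\beta(s,y)$ with
$|\nabla\beta|\le Ck$ which vanishes within distance $1/k$ of the edges
and equals $s$ at distance more than $2/k$ from them. Multiply the
equation by $\beta v_s$ and integrate by parts. There are no boundary
terms, because $v_sv_y=0$ on the walls. This gives
\[
\int_\Pi\Big(\beta_sv_s^2+\beta_yv_sv_y
-\tfrac12\beta_s\big(|\nabla v|^2-k^2v^2\big)\Big)\,ds\,dy=0 .
\]
We have $\int_\Pi(|\nabla v|^2-k^2v^2)=0$, and $\nabla\beta=(1,0)$ outside
the half-discs treated in Step~2. Hence $\|v_s\|_{L^2(\Pi)}$ is
negligible.

Take fixed test functions $\eta_1,\eta_2$ with integral one, supported in
a window and in $(b,b+1)$, respectively. Put
$Y_l(y):=\int\eta_l(s)v(s,y)\,ds$. Then $v-Y_l$ is negligible in
$L^2(\Pi')$, and $Y_l''+k^2Y_l=\int\eta_l'v_s\,ds$ is negligible in
$L^2(0,\pi)$. It follows that $Y_1-Y_2$ is negligible in $W_2^2(0,\pi)$.
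Since $Y_2(0)=0$, the value $Y_1(0)$ is negligible, while $Y_1'(0)=0$.
The differential equation now shows that $Y_1$ is negligible. Hence so is
$\|v\|_{L^2(\Pi')}$, which contradicts the normalization. \qed

\end{document}
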